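\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^{N-1}}
\def\e{\varepsilon}
\def\pp{\partial}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\Hr{H^1_{\mathrm{rad}}}

\title[Nontrivial exterior domains]{A short construction of nontrivial exterior domains for an overdetermined elliptic problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ros, Ruiz and Sicbaldi: for every $N\ge2$ and every subcritical $p>1$, there are exterior domains of $\R^N$, other than the complement of a ball, in which $-\Delta u+u-u^p=0$ has a positive bounded solution with zero Dirichlet data and constant Neumann data. The bifurcation radius is read off from a quadratic form in one variable, and the inverse function theorem reduces the free boundary problem directly to an equation in finite dimension.
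\end{abstract}

\maketitle

\section{Introduction}

We consider overdetermined problems of the type
\begin{equation}\label{general}
\left\{\begin{array}{ll}
\Delta u+f(u)=0,\ u>0 & \mbox{in }\Omega,\\[1mm]
u=0,\ \frac{\pp u}{\pp\nu}=\mbox{constant} & \mbox{on }\pp\Omega,
\end{array}\right.
\end{equation}
where $\nu$ is the outer normal of a domain $\Omega\subset\R^N$. By Serrin's theorem \cite{Serrin}, balls are the only smooth bounded domains in which \eqref{general} can be solved. For exterior domains, Reichel \cite{Reichel} and Aftalion and Busca \cite{AB} proved radial symmetry under additional assumptions on $f$ and $u$.

Berestycki, Caffarelli and Nirenberg \cite{BCN} conjectured that a domain with connected complement which carries a bounded solution of \eqref{general} is a ball, a half-space, a cylinder $B^k\times\R^{N-k}$, or the complement of one of these. Sicbaldi \cite{Sicbaldi} disproved this for $N\geq3$. The first counterexample in the plane, which is also the first exterior one in any dimension, is the following result of Ros, Ruiz and Sicbaldi. Its precise form is Theorem \ref{main} below.

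\begin{Theorem}[\cite{RRS}]\label{teo}
Let $N\ge2$ and $p>1$, with $p<\frac{N+2}{N-2}$ if $N\ge3$. There are smooth exterior domains $\Omega$, not complements of balls, in which
\begin{equation}\label{ovdet}
\left\{\begin{array}{ll}
-\Delta u+u-u^p=0,\ u>0 & \mbox{in }\Omega,\\[1mm]
u=0,\ \frac{\pp u}{\pp\nu}=\mbox{constant} & \mbox{on }\pp\Omega
\end{array}\right.
\end{equation}
has a bounded solution.
\end{Theorem}

In \cite{RRS} these domains bifurcate from the radial solutions $u_R$ outside the ball of radius $R$. The proof finds an interval of radii where the Dirichlet problem is nondegenerate and builds a nonlinear Dirichlet-to-Neumann operator there. It then shows that a Steklov eigenvalue changes sign inside that interval, and applies the Leray--Schauder degree. Its hardest step is the positivity of the linearized problem for small $R$. This requires the convergence of $u_R$, of its first eigenfunction and of a sequence of constrained minimizers, together with Kwong's uniqueness and nondegeneracy theorem for the ground state \cite{Kwong}. The same scheme was later used in the sphere \cite{RSW}, in hyperbolic space \cite{DSZ} and for sign-changing solutions \cite{Ruiz,DZ}.

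We also bifurcate from $u_R$, but two observations let us dispense with all the steps just listed.

First, $u_R'$ solves the linearized problem for spherical harmonics of degree one, and it has a single zero $\rho$. Cutting a test function between $\rho$ and $e\rho$ then gives an explicit lower bound for the quadratic form in higher degrees. Positivity for small $R$ comes down to $\pi^2/4<3$ and to an elementary estimate of $\max u_R$.

Second, the domain and the solution can be described by one function, which moves the level sets of $u_R$ near the boundary and multiplies $u_R$ far from it. In this unknown, \eqref{ovdet} is a real analytic boundary value problem on a fixed domain, and positivity and decay are automatic. The inverse function theorem and the Brouwer degree finish the proof. Analyticity also places the bifurcation at one specified radius, whereas a degree argument alone places it in an interval.

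Apart from textbook material, we use only the existence, uniqueness and radial nondegeneracy of $u_R$, which are also the starting point of \cite{RRS}. From that paper we keep the symmetry assumption, the quadratic form, the test function for large $R$, and the use of vanishing Cauchy data to compare the Dirichlet and Robin conditions. Near the boundary our change of unknown is the partial hodograph transform of Kinderlehrer and Nirenberg \cite{KN}. Fall, Minlend and Weth \cite{FMW} encode the boundary in the trace of a single unknown for the Schiffer problem. Making $u^p$ analytic by working with functions comparable to a positive solution is a device found in the work of Dancer \cite{Dancer}. The cutting argument is the IMS localization formula \cite{CFKS}, and the parity argument is Krasnoselskii's.

Section \ref{s2} contains the precise statement and the properties of $u_R$. We pass to a fixed domain in Section \ref{s3}, define the bifurcation radius in Section \ref{s4}, and prove the theorems in Section \ref{s5}. The estimate for small $R$ is left to Section \ref{s6}.

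\section{Preliminaries}\label{s2}

We fix $N$ and $p$ as in Theorem \ref{teo}, and any $\alpha\in(0,1)$. We write $r=|x|$ and $\theta=x/|x|$, and identify spheres centered at the origin with $\Sp$. For a positive function $w$ on $\Sp$, possibly constant, let $B_w^c=\{r\ge w(\theta)\}$. H\"older norms are always global.

Given a group $G\subset O(N)$, a subscript $G$ denotes $G$-invariant functions, and a further subscript $m$ denotes zero mean. Let $\cH_i$ be the space of $G$-invariant spherical harmonics of degree $i$, whose eigenvalue is $\mu_i=i(i+N-2)$. As in \cite{RRS}, we assume:
\begin{enumerate}
\item[(G)] the least $i_1\ge1$ with $\cH_{i_1}\ne\{0\}$ satisfies $i_1\geq2$, and $m_1=\dim\cH_{i_1}$ is odd.
\end{enumerate}
For example, $G=O(1)\times O(N-1)$ has $i_1=2$ and $m_1=1$.

\begin{Theorem}[{\cite[Theorem 2.1]{RRS}}]\label{main}
Assume {\rm(G)}. There are $R_*>0$, depending only on $N$, $p$ and $i_1$, radii $R_n\to R_*$, and nonzero functions $v_n\to0$ in $C^{2,\alpha}_{G,m}(\Sp)$, such that \eqref{ovdet} has a positive bounded solution of class $C^{2,\alpha}_G\cap H^1_{0,G}$ in $B^c_{R_n(1+v_n)}$.
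\end{Theorem}

We quote the following facts about the Dirichlet problem. Existence is in \cite{EL}, and uniqueness and nondegeneracy are in \cite{FMT}; see also \cite{Tang}.

\begin{Proposition}\label{known}
For each $R>0$, the equation $-\Delta u+u-u^p=0$ has exactly one positive radial solution $u_R\in H^1_0(B_R^c)$. The operator
\[
L_R=-\Delta+1-pu_R^{p-1}
\]
has no nonzero radial function of $H^1_0(B_R^c)$ in its kernel.
\end{Proposition}

We regard radial functions as functions of $r$. The ODE for $u_R$ shows that $u_R\in C^3[R,\infty)$, that $u_R$ is smooth for $r>R$, and that
\begin{equation}\label{derivative}
L_Ru_R'+\frac{N-1}{r^2}\,u_R'=0,\qquad u_R''(R)+\frac{N-1}{R}\,u_R'(R)=0.
\end{equation}
The next lemma is classical. We put $F(t)=\frac{t^{p+1}}{p+1}-\frac{t^2}2$.

\begin{Lemma}\label{shape}
Let $u=u_R$.
\begin{enumerate}
\item[a)] There is $\rho>R$ with $u'>0$ on $[R,\rho)$ and $u'<0$ on $(\rho,\infty)$. The maximum $M=u(\rho)$ satisfies $M>1$ and
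\[
F(M)=(N-1)\int_\rho^\infty\frac{u'^2}{r}\,dr>0 .
\]
\item[b)] $u'/u\to-1$ as $r\to\infty$.
\item[c)] $\|u_R\|_{H^1}$ is a nondecreasing function of $R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
a) The energy $E=\frac12u'^2+F(u)$ has derivative $-(N-1)u'^2/r$ and tends to $0$, so it is positive. At a critical point we thus have $F(u)>0$, hence $u>1$ and $u''=u-u^p<0$. So there is exactly one critical point, and the formula follows by integrating $E'$.

b) On $(\rho,\infty)$ the function $y=-u'/u$ solves $y'=y^2-\frac{N-1}{r}y-1+u^{p-1}$. Since it neither vanishes nor blows up, it tends to $1$.

c) The infimum $S_R$ of $\|w\|_{H^1}^2/\|w\|_{L^{p+1}}^2$ over radial $w\in H_0^1(B_R^c)$ is nondecreasing in $R$, and it is attained by the compact embedding of radial functions \cite{Strauss}. By uniqueness $u_R$ is a minimizer, so $\|u_R\|_{H^1}^{2(p-1)/(p+1)}=S_R$.
\end{proof}

\section{The problem on a fixed domain and its linearization}\label{s3}

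In this section all functions are invariant under a given subgroup of $O(N)$, which later will be $O(N)$ or $G$. Fix $R_0>0$ and set $U=u_{R_0}$, $D=B^c_{R_0}$. Take a smooth cut-off $0\leq\chi(r)\leq1$, equal to $1$ near $R_0$ and supported where $U'>0$. For $\eta$ small in $C^{2,\alpha}(D)$, define a map $\Phi_\eta$ and a function $u[\eta]$ by
\begin{equation}\label{ansatz}
\Phi_\eta(x)=x-\chi\,\eta(x)\,\theta,\qquad u[\eta]\circ\Phi_\eta=U\,\big(1+(1-\chi)\eta\big).
\end{equation}
Then $\Phi_\eta$ is a diffeomorphism from $D$ onto $B_w^c$, where $w=R_0-\eta|_{\pp D}$. The function $u[\eta]$ belongs to $C^{2,\alpha}\cap H_0^1$ and is positive in the interior. Hence it solves \eqref{ovdet} if and only if $\cE(\eta)=0$ and $\cB(\eta)$ is constant, where
\[
\cE(\eta)=\beta^{-1}\big(-\Delta u[\eta]+u[\eta]-u[\eta]^p\big)\circ\Phi_\eta,\qquad
\cB(\eta)=|\nabla u[\eta]|\circ\Phi_\eta\big|_{\pp D}.
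\]
Here $\beta=\chi U'+(1-\chi)U$, which is positive on $[R_0,\infty)$. By Lemma \ref{shape} b) and its proof, $\beta'/\beta$ is bounded and Lipschitz. Put $\gamma=\frac{p-1}2$ and
\[
A\eta=-\beta^{-2}\operatorname{div}(\beta^2\nabla\eta)=-\Delta\eta-2\frac{\beta'}{\beta}\,\eta_r .
\]
We work in the Banach spaces
\[
Y=\{h:\ e^{\gamma r}h\in C^{0,\alpha}(D)\},\qquad X=\{\eta\in C^{2,\alpha}(D):\ A\eta\in Y\},
\]
the second one with the norm $\|\eta\|_{C^{2,\alpha}}+\|A\eta\|_Y$. Finally, for a function $\psi$ on $B_R^c$, let
\[
T_R\psi=\Big(\psi_r+\frac{N-1}{R}\,\psi\Big)\Big|_{r=R}.
\]

\begin{Lemma}\label{linear}
The map $(\cE,\cB)$ is real analytic from a neighborhood of $0$ in $X$ to $Y\times C^{1,\alpha}(\Sp)$. Suppose that $\eta$ is small and radial, with $u[\eta]=u_R$. Given $\dot\eta\in X$, define $\psi\in C^2\cap H^1(B_R^c)$ by
\begin{equation}\label{psi}
\psi\circ\Phi_\eta=\big(\chi\,(u_R'\circ\Phi_\eta)+(1-\chi)U\big)\,\dot\eta .
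\end{equation}
Then
\[
D\cE(\eta)\dot\eta=\beta^{-1}(L_R\psi)\circ\Phi_\eta,\qquad D\cB(\eta)\dot\eta=T_R\psi .
\]
\end{Lemma}

\begin{proof}
The nonlinear term pulls back to $U^p(1+(1-\chi)\eta)^p$. So on a bounded part of $D$, the chain rule expresses $\cE(\eta)$ as a sum of analytic functions of $(\eta,\nabla\eta,D^2\eta)$ with fixed Lipschitz coefficients. Such an expression is analytic with values in the Banach algebra $C^{0,\alpha}$. Outside the support of $\chi$,
\[
\cE(\eta)=A\eta+U^{p-1}\big(1+\eta-(1+\eta)^p\big),
\]
and $e^{\gamma r}U^{p-1}$ tends to $0$ at infinity together with its derivative. Thus $\cE$ is analytic into $Y$. Near $\pp D$, \eqref{ansatz} reads $u[\eta]((r-\eta)\theta)=U(r)$, which gives the analytic expression
\begin{equation}\label{B}
\cB(\eta)=\frac{U'(R_0)}{1-\eta_r}\left(1+\frac{|\nabla_\theta\eta|^2}{(R_0-\eta)^2}\right)^{1/2}.
\end{equation}

Differentiating \eqref{ansatz} shows that $\psi=\pp_su[\eta+s\dot\eta]|_{s=0}$. Since $u_R$ solves the equation, the variation of the final composition with $\Phi_\eta$ contributes nothing to $D\cE(\eta)$, and the first formula follows. On the boundary we have $u_R'(R)=U'(R_0)/(1-\eta_r)$. By \eqref{B} and \eqref{derivative}, both sides of the second formula equal $u_R'(R)\,\dot\eta_r/(1-\eta_r)$.
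\end{proof}

\begin{Lemma}\label{fredholm}
The derivative of $(\cE,\cB)$ at $0$ is a Fredholm operator of index zero.
\end{Lemma}

\begin{proof}
At the origin \eqref{psi} is $\psi=\beta\dot\eta$, so the derivative is
\[
\eta\mapsto\big(A\eta+c\,\eta,\ U'(R_0)\,\eta_r|_{\pp D}\big),\qquad c=\beta^{-1}L_{R_0}\beta .
\]
The function $c$ is smooth. It equals $-(N-1)/r^2$ near $R_0$ and $(1-p)U^{p-1}$ for large $r$, so $\eta\mapsto c\,\eta$ is compact from $X$ to $Y$. The trace is compact from $X$ to $C^{1,\alpha}(\Sp)$. It is therefore enough to prove that
\[
A\eta=h\ \mbox{ in }D,\qquad \eta-\eta_r=g\ \mbox{ on }\pp D
\]
has a unique solution in $X$ for all $h\in Y$ and $g\in C^{1,\alpha}(\Sp)$.

If $h=0$ and $g=0$, integration against $\beta^2\eta$ gives $\int_D\beta^2|\nabla\eta|^2+\int_{\pp D}\beta^2\eta^2=0$, so $\eta=0$. For existence, define a positive radial function $\zeta$ by
\[
\zeta'(r)=\frac{1}{\beta^2r^{N-1}}\int_r^\infty\beta^2s^{N-1}e^{-\gamma s}\,ds,\qquad\zeta(R_0)=1+\zeta'(R_0).
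\]
Then $A\zeta=e^{-\gamma r}$, and $\zeta-\zeta_r=1$ on $\pp D$. Also $\zeta$ is bounded, because $\beta^2r^{N-1}$ is eventually decreasing. Solve the problem in the annulus $R_0<r<k$ with $\eta=0$ on $r=k$. The maximum principle gives $|\eta|\le C\zeta$ with $C$ independent of $k$. By the Schauder estimates \cite[Chapter 6]{GT}, a subsequence converges as $k\to\infty$ to a solution in $C^{2,\alpha}(D)$.
\end{proof}

\begin{Lemma}\label{radial}
For $R$ near $R_0$ there is a radial $\eta_R\in X$ with $u[\eta_R]=u_R$, and $\eta_R\to0$ as $R\to R_0$. In particular, $u_R(Rs)$ is continuous in $R$, uniformly for $s\ge1$.
\end{Lemma}

\begin{proof}
In the radial class the boundary data are numbers, so the derivative at $0$ of $\eta\mapsto(\cE(\eta),\eta(R_0))$ has index zero by Lemma \ref{fredholm}. It is injective by Proposition \ref{known}. Let $\eta_R$ be the preimage of $(0,R_0-R)$ given by the inverse function theorem. Then $u[\eta_R]=u_R$ by uniqueness. The last claim follows from \eqref{ansatz}, since $R_0$ is arbitrary.
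\end{proof}

\section{Study of the linearized problem}\label{s4}

Let $\Hr$ be the space of radial functions in $H^1(B_R^c)$. If $\psi\in H^1(B_R^c)$ satisfies $L_R\psi=0$, its coefficient along a spherical harmonic of degree $i$ is a function $\phi\in\Hr$ solving
\begin{equation}\label{ode}
L_R\phi+\frac{\mu}{r^2}\,\phi=0
\end{equation}
with $\mu=\mu_i$. The quadratic form of \eqref{ode} with the Robin condition $T_R\phi=0$ is
\[
q_{R,\mu}(\phi)=\int_R^\infty\Big(\phi'^2+\Big(\frac{\mu}{r^2}+1-pu_R^{p-1}\Big)\phi^2\Big)r^{N-1}dr-(N-1)R^{N-2}\phi(R)^2 .
\]
For a solution $\phi\in\Hr$ of \eqref{ode}, integration by parts gives
\begin{equation}\label{green}
q_{R,\mu}(\phi)=-R^{N-1}\phi(R)\,T_R\phi .
\end{equation}
We abbreviate $q_R=q_{R,\mu_{i_1}}$. The following estimate is proved in Section \ref{s6}.

\begin{Proposition}\label{small}
If $R$ is small enough, then $q_R\ge0$ on $\Hr$.
\end{Proposition}

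On the other hand, the identity $\int(u_R'^2+u_R^2)r^{N-1}=\int u_R^{p+1}r^{N-1}$ yields, as in \cite{RRS},
\[
q_R(u_R)\le\Big(\frac{\mu_{i_1}}{R^2}-(p-1)\Big)\int_R^\infty u_R^2\,r^{N-1}dr,
\]
which is negative for large $R$. Hence
\[
R_*=\inf\{R>0:\ q_R\mbox{ takes a negative value}\}
\]
is positive and finite. It depends only on $N$, $p$ and $i_1$.

\begin{Lemma}\label{sign}
We have $q_{R_*}\ge0$. For $R$ near $R_*$, equation \eqref{ode} with $\mu=\mu_{i_1}$ has a unique solution $\phi_R\in\Hr$ with $\phi_R(R)=1$. Moreover, $q_R(\phi_R)\ge0$ if $R\le R_*$, and $q_R(\phi_R)<0$ along a sequence $R\downarrow R_*$.
\end{Lemma}

\begin{proof}
After the substitution $r=Rs$, the forms $R^{2-N}q_R$ act on a fixed space and depend on $R$ only through the potential $R^2(1-pu_R(Rs)^{p-1})$. By Lemma \ref{radial} they are continuous in norm. So $q_R\geq0$ for all $R\le R_*$, while $q_R$ takes negative values along a sequence $R\downarrow R_*$.

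If $q_{R_*}(\phi)=0$, then $\phi$ minimizes $q_{R_*}$, so it solves \eqref{ode} with $T_{R_*}\phi=0$. If also $\phi(R_*)=0$, its Cauchy data vanish and $\phi=0$. Thus $q_{R_*}$ is positive definite on the functions that vanish at the boundary. As it is a compact perturbation of the squared $H^1$ norm, it is coercive on them, and so is $q_R$ for $R$ near $R_*$. The Lax--Milgram theorem now gives the existence and uniqueness of $\phi_R$. Finally,
\[
q_R(t\phi_R+\phi)=t^2q_R(\phi_R)+q_R(\phi)\qquad\mbox{if }\phi(R)=0,
\]
so $q_R\ge0$ if and only if $q_R(\phi_R)\ge0$.
\end{proof}

Let $P$ be the orthogonal projection of $L^2_G(\Sp)$ onto $\cH_0\oplus\cH_{i_1}$.

\begin{Lemma}\label{injective}
Let $\psi\in C^2\cap H^1_G(B^c_{R_*})$ satisfy $L_{R_*}\psi=0$, together with the boundary conditions $P(\psi|_{r=R_*})=0$ and $(I-P)T_{R_*}\psi=0$. Then $\psi=0$.
\end{Lemma}

\begin{proof}
Let $\phi$ be the coefficient of $\psi$ along an element of $\cH_i$. If $i=0$ or $i=i_1$, then $\phi(R_*)=0$, and $\phi=0$ by Proposition \ref{known} or by the uniqueness in Lemma \ref{sign}. If $i>i_1$, then $T_{R_*}\phi=0$, and \eqref{green} gives
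\[
0=q_{R_*}(\phi)+(\mu_i-\mu_{i_1})\int_{R_*}^\infty\phi^2\,r^{N-3}dr .
\]
Since $q_{R_*}\geq0$, again $\phi=0$. No other degree occurs in a $G$-invariant function.
\end{proof}

\section{The bifurcation argument}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
We use Section \ref{s3} with $R_0=R_*$ and $G$-invariant functions.

\medskip
{\bf Step 1: reduction to finite dimension.} The analytic map
\[
\eta\mapsto\big(\cE(\eta),\ P(\eta|_{\pp D})+(I-P)\cB(\eta)\big)
\]
vanishes at $0$. Its derivative there is a finite rank perturbation of the operator in Lemma \ref{fredholm}, and it is injective by Lemmas \ref{linear} and \ref{injective}. So it is an isomorphism. By the analytic inverse function theorem \cite[\S15]{Deimling}, for $R$ near $R_*$ and small $\xi\in\cH_{i_1}$ there is a unique small solution $\eta=\eta(R,\xi)$ of
\begin{equation}\label{reduced}
\cE(\eta)=0,\qquad P(\eta|_{\pp D})=R_*-R+\xi,\qquad(I-P)\cB(\eta)=0,
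\end{equation}
and it is analytic in $(R,\xi)$. By uniqueness, $\eta(R,0)$ is the radial function $\eta_R$ of Lemma \ref{radial}.

Let $b(R,\xi)$ be the component of $\cB(\eta(R,\xi))$ in $\cH_{i_1}$. Then $b(R,0)=0$, and $u[\eta(R,\xi)]$ solves \eqref{ovdet} whenever $b(R,\xi)=0$.

\medskip
{\bf Step 2: the derivative of $b$.} Let $\psi$ be associated by \eqref{psi} with $\dot\eta=D_\xi\eta(R,0)\xi$. Differentiating \eqref{reduced} we get $L_R\psi=0$ and $P(\psi|_{r=R})=u_R'(R)\xi$. By Lemma \ref{sign}, the component of $\psi$ in $\cH_{i_1}$ is $u_R'(R)\phi_R(r)\xi(\theta)$. Lemma \ref{linear} and \eqref{green} then give
\[
D_\xi b(R,0)=a(R)\,\mathrm{Id},\qquad a(R)=-R^{1-N}u_R'(R)\,q_R(\phi_R).
\]
The function $a$ is analytic because $b$ is. By Lemma \ref{sign}, it is nonpositive for $R\le R_*$ and positive along a sequence $R\downarrow R_*$. Its zeros are therefore isolated, and
\[
a(R_*-\e)<0<a(R_*+\e)\qquad\mbox{for all small }\e>0 .
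\]

\medskip
{\bf Step 3: conclusion.} Fix such an $\e$. For small $\delta\in(0,\e)$, the Brouwer degree of $b(R_*\pm\e,\cdot)$ on the ball $|\xi|<\delta$ is $(\pm1)^{m_1}=\pm1$. By homotopy invariance, $b$ vanishes at some point with $|R-R_*|\le\e$ and $|\xi|=\delta$. Letting $\e\to0$, we obtain zeros $(R_n,\xi_n)\to(R_*,0)$ of $b$ with $\xi_n\ne0$.

The solution $u[\eta(R_n,\xi_n)]$ of \eqref{ovdet} is defined in $B^c_{w_n}$, where $w_n=R_*-\eta(R_n,\xi_n)|_{\pp D}$ tends to $R_*$ in $C^{2,\alpha}_G(\Sp)$. By \eqref{reduced}, $Pw_n=R_n-\xi_n$. Hence $v_n=w_n/R_n-1$ is nonzero, has zero mean, and tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo}]
Apply Theorem \ref{main} with $G=O(1)\times O(N-1)$. A $G$-invariant ball is centered at the origin and $v_n$ is not constant, so the domain is not the complement of a ball.

Its boundary is in fact $C^\infty$, by the usual argument \cite{KN}. Near $\pp D$, the function $\eta$ solves the elliptic equation $\cE(\eta)=0$ with the oblique condition $\cB(\eta)=\mbox{constant}$. Both are rotation invariant and smooth in $\eta$ and its derivatives, with coefficients that are Lipschitz in $r$. Difference quotients along rotations and the Schauder estimates show, by induction, that all angular derivatives of $\eta$ are $C^{2,\alpha}$ up to $\pp D$.
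\end{proof}

\section{Proof of Proposition \ref{small}}\label{s6}

Let $u=u_R$, and let $\rho$ and $M$ be as in Lemma \ref{shape}. Subcriticality is needed only for the next lemma.

\begin{Lemma}\label{peak}
$\rho^2M^{p-1}\to0$ as $R\to0$.
\end{Lemma}

\begin{proof}
For $R\le1$, Lemma \ref{shape} c) bounds $\int(u'^2+u^2)r^{N-1}dr$. Together with part a), this gives
\[
F(M)\le C\rho^{-N},\qquad 1<M^2=-2\int_\rho^\infty uu'\,dr\le C\rho^{1-N}.
\]
So $\rho$ is bounded, $M^{p+1}\le C\rho^{-N}$, and
\[
\rho^2M^{p-1}\le C\rho^{\,2-N\frac{p-1}{p+1}} .
\]
The exponent is positive because $p$ is subcritical, and it remains to show that $\rho\to0$.

If not, along a sequence $R\to0$ we have $\rho\to\rho_0>0$ and $M\to M_0$, with $F(M_0)\ge0$ and therefore $M_0>1$. Then $u$ converges locally in $(0,\infty)$ to the solution $W$ of the radial ODE with $W(\rho_0)=M_0$ and $W'(\rho_0)=0$. This solution is not constant on $(0,\rho_0)$, and $0\le W\le M_0$. The equation gives $r^{N-1}W'=c+O(r^N)$ as $r\to0$, and $c=0$ since $W$ is bounded and $N\geq2$. Thus $W'(0)=0$, and the energy identity yields
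\[
F(W(0))-F(M_0)=(N-1)\int_0^{\rho_0}\frac{W'^2}{r}\,dr>0 .
\]
This is impossible, since $F\le F(M_0)$ on $[0,M_0]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Let $\bar q=q_{R,N-1}$ be the form of degree one. Completing the square absorbs its boundary term:
\begin{equation}\label{square}
\bar q(\phi)=\int_R^\infty\Big(\Big(\phi'+\frac{N-1}{r}\,\phi\Big)^2+(1-pu^{p-1})\phi^2\Big)r^{N-1}dr .
\end{equation}
Since $u'$ solves \eqref{derivative} and has no zero in $(\rho,\infty)$, we also have
\[
\bar q(\phi)=\int_\rho^\infty u'^2\Big(\Big(\frac{\phi}{u'}\Big)'\Big)^2r^{N-1}dr\ge0\qquad\mbox{for }\phi\in C_c^\infty(\rho,\infty).
\]
By density, $\bar q\ge0$ on all functions of $\Hr$ that vanish on $[R,\rho]$.

Let $\omega(r)$ equal $0$ on $[R,\rho]$, $\frac\pi2\log(r/\rho)$ on $[\rho,e\rho]$, and $\frac\pi2$ on $[e\rho,\infty)$. For any $\phi\in\Hr$, \eqref{square} gives
\[
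\bar q(\phi)=\bar q(\phi\sin\omega)+\bar q(\phi\cos\omega)-\int_R^\infty\omega'^2\phi^2\,r^{N-1}dr .
\]
The first term on the right is nonnegative. In the second we use \eqref{square} and the bound $u^{p-1}\le e^2\rho^2M^{p-1}/r^2$, valid on the support of $\cos\omega$. In the third, $|\omega'|\le\pi/(2r)$. Therefore
\[
q_R(\phi)\ge\Big(\mu_{i_1}-(N-1)-\frac{\pi^2}{4}-p\,e^2\rho^2M^{p-1}\Big)\int_R^\infty\phi^2\,r^{N-3}dr .
\]
As $i_1\ge2$, we have $\mu_{i_1}-(N-1)\ge N+1\geq3>\pi^2/4$. By Lemma \ref{peak}, the factor in parentheses is positive for small $R$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} A. Aftalion and J. Busca, \emph{Radial symmetry of overdetermined boundary-value problems in exterior domains}, Arch. Rational Mech. Anal. 143 (1998), 195--206.

\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Monotonicity for elliptic equations in unbounded Lipschitz domains}, Comm. Pure Appl. Math. 50 (1997), 1089--1111.

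\bibitem{CFKS} H. Cycon, R. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, 1987.

\bibitem{DSZ} G. Dai, P. Sicbaldi and Y. Zhang, \emph{Overdetermined elliptic problems in nontrivial exterior domains of the hyperbolic space}, arXiv:2405.04348.

\bibitem{DZ} G. Dai and Y. Zhang, \emph{Interval bifurcation theorems for Fredholm operator and its application to an elliptic overdetermined problem}, arXiv:2304.04525.

\bibitem{Dancer} E. N. Dancer, \emph{Real analyticity and non-degeneracy}, Math. Ann. 325 (2003), 369--392.

\bibitem{Deimling} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, 1985.

\bibitem{EL} M. J. Esteban and P.-L. Lions, \emph{Existence and non-existence results for semilinear elliptic problems in unbounded domains}, Proc. Roy. Soc. Edinburgh Sect. A 93 (1982), 1--14.

\bibitem{FMW} M. M. Fall, I. A. Minlend and T. Weth, \emph{The Schiffer problem on the cylinder and on the $2$-sphere}, arXiv:2303.17036.

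\bibitem{FMT} P. Felmer, S. Mart\'inez and K. Tanaka, \emph{Uniqueness of radially symmetric positive solutions for $-\Delta u+u=u^p$ in an annulus}, J. Differential Equations 245 (2008), 1198--1209.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{KN} D. Kinderlehrer and L. Nirenberg, \emph{Regularity in free boundary problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373--391.

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. 105 (1989), 243--266.

\bibitem{Reichel} W. Reichel, \emph{Radial symmetry for elliptic boundary-value problems on exterior domains}, Arch. Rational Mech. Anal. 137 (1997), 381--394.

\bibitem{RRS} A. Ros, D. Ruiz and P. Sicbaldi, \emph{Solutions to overdetermined elliptic problems in nontrivial exterior domains}, J. Eur. Math. Soc. 22 (2020), 253--281. We refer to the version arXiv:1609.03739.

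\bibitem{Ruiz} D. Ruiz, \emph{Nonsymmetric sign-changing solutions to overdetermined elliptic problems in bounded domains}, J. Eur. Math. Soc. (2025), DOI 10.4171/JEMS/1595.

\bibitem{RSW} D. Ruiz, P. Sicbaldi and J. Wu, \emph{Overdetermined elliptic problems in nontrivial contractible domains of the sphere}, arXiv:2210.10826.

\bibitem{Serrin} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

\bibitem{Sicbaldi} P. Sicbaldi, \emph{New extremal domains for the first eigenvalue of the Laplacian in flat tori}, Calc. Var. Partial Differential Equations 37 (2010), 329--344.

\bibitem{Strauss} W. A. Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977), 149--162.

\bibitem{Tang} M. Tang, \emph{Uniqueness of positive radial solutions for $\Delta u-u+u^p=0$ on an annulus}, J. Differential Equations 189 (2003), 148--160.

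\end{thebibliography}

\end{document}
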